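# An exact octagonal tiling with repelling atoms in an optical quasicrystal

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a short-range repulsion turns the eight-fold optical quasicrystal of four standing laser waves into the octagonal (Ammann-Beenker) tiling, with no missing or extra sites. For classical particles we prove that the tiling is the unique ground state, and we determine exactly the chemical potentials for which this holds. For bosons or fermions in the continuum, the density of defects is exponentially small in the square root of the lattice depth. An intensity cutoff alone cannot give the tiling, whatever the number of harmonics. Ten-fold and twelve-fold tilings follow from the same mechanism.

## I. Introduction

Atoms held by laser light are among the few systems in which a quasiperiodic structure can be built to order, with known parameters [1]. Eight-fold optical potentials now exist in the laboratory, where they have been used to observe matter-wave diffraction and the Bose glass [2,3]. Much of the theory of planar quasicrystals, however, is formulated on the octagonal or Ammann-Beenker tiling (OT) [4], so it is useful to know whether atoms can be made to occupy precisely its vertices. Jagannathan and Duneau [5] showed that the deepest wells of four standing waves come close. Their optical quasicrystal lacks about 2% of the vertices and has as many spurious sites [6], and these defects persist at any depth. They suggested that a repulsion between the atoms would remove them [5,6]. We prove in this paper that it does, with the same four beams, for classical particles and, up to an exponentially small error, for quantum particles. The proofs use neither a quadratic approximation of the wells nor a tight-binding approximation.

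## II. Repelling atoms in a quasiperiodic optical potential

We take the red-detuned potential of Ref. [5]. Lengths are measured in units of $1/k=\lambda/2\pi$ and energies in units of $|V_0|$. Up to a constant the potential is

$$v(\mathbf r)=16-f^2,\qquad f=\sum_{n=0}^{3}\cos(\mathbf k_n\cdot\mathbf r+\phi_n),$$

where $\mathbf k_n$ is the unit vector at angle $n\pi/4$. The atoms have chemical potential $\mu$ and Hamiltonian

$$H=\sum_i\left[-h^2\Delta_i+v(\mathbf r_i)-\mu\right]+\sum_{i<j}U(|\mathbf r_i-\mathbf r_j|).\tag{1}$$

Here $h^2=E_r/|V_0|$, with $E_r$ the recoil energy. For classical particles $h=0$. A classical ground state is a locally finite configuration, with no pair at infinite energy, whose energy cannot be lowered by adding, removing or moving finitely many atoms.

In Refs. [5–7] a well is occupied if its intensity exceeds a cutoff. This selects a nearly circular window in perpendicular space, whereas the OT has an octagonal one. Two earlier ideas point to the remedy. Konevtsova and Rochal [8] obtained polygonal windows from a rule which discards the weaker of two density maxima separated by a forbidden vector. This approach was developed within Landau theory for several symmetries [9]. For the related potential of four incoherent waves, Gottlob and Schneider [10] labelled the lowest-band sites by the points of an octagon. With Gröters [11] they observed that symmetry places resonant pairs of sites on straight lines, whatever the form of the site energy. Inequality (b) of Sec. IV rests on these ideas. To our knowledge it has not been shown that an interacting Hamiltonian such as (1) has the OT as its ground state. This requires control of the corners of the window, where eight wells compete, and of the motion of the atoms.

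Let $\alpha=1+\sqrt2$. We fix an integer $p\ge2$ and consider the OT of edge

$$\ell=\frac{\pi\,\alpha^p}{2\sin(\pi/8)},$$

that is $3.81\lambda,\ 9.19\lambda,\dots$ Each vertex has a well next to it. Let $\epsilon_c$ be the supremum of the energies at the bottoms of these wells, and $\epsilon_e<\epsilon_c$ the infimum over all other wells. We assume that the phases are *regular*, a condition which excludes a set of measure zero and holds for $\phi_n=0$. These notions are made precise in Sec. III.

The interaction $U\ge0$ may be infinite, and is arbitrary apart from the conditions

$$\begin{aligned}
U&\ge A &&\text{for } r\le0.05\,\ell, &\qquad U&=J&&\text{for }0.72\,\ell\le r\le0.81\,\ell,\\
U&\ge B &&\text{for }0.37\,\ell\le r\le0.46\,\ell, & U&=0&&\text{for } r\ge0.95\,\ell,
\end{aligned}\tag{2}$$

where

$$0\le J\le\alpha^{-2p}/200,\qquad A>\epsilon_c+4J,\qquad B>\epsilon_c-\epsilon_e+4J.$$

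Hard discs with a diameter between $0.46\ell$ and $0.72\ell$ are an example, with $J=0$. We shall prove the following two results.

**Result 1 (classical particles).** *The configuration with one atom at the bottom of each well of the OT is a ground state if and only if*

$$\epsilon_c+2J\le\mu\le\epsilon_c+4J.\tag{3}$$

*It is then the only ground state. Its atoms lie within $2.4\,\alpha^{-4p}\ell<0.0021\,\ell$ of the ideal vertices.*

For quantum particles we take a square box of side $L$ with Dirichlet walls. Draw a disc of radius $1/2$ around each vertex of the OT, keeping the discs that lie inside the box. Let $\mathcal D$ be the number of these discs that do not hold exactly one atom, plus the number of atoms outside them.

**Result 2 (bosons or fermions).** *There is an energy $e_c(h)$, tending to $\epsilon_c$ as $h\to0$, with the following property. Let $h$ be small enough, $e_c+2J\le\mu\le e_c+4J$ and $0\le\theta\le1$. For any states whose energy is within $\theta L^2$ of the grand canonical ground state energy,*

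$$\limsup_{L\to\infty}\frac{\langle\mathcal D\rangle}{L^2}\le C\left(\theta+e^{-c/h}\right)^{1/2}.\tag{4}$$

*Here $c>0$ is an absolute constant. The constant $C$ and the bound on $h$ depend only on $p,A,B,J$.*

The case $p=1$ and other symmetries are treated in Sec. VI.

## III. Four dimensional model for the wells

We use the four dimensional description of Ref. [5] in complex notation. Put $\zeta=e^{i\pi/4}$ and, for $X=(z,w)\in\mathbb C^2$,

$$R_n=\mathrm{Re}(\zeta^{-n}z)+\mathrm{Re}(\zeta^{-3n}w),\qquad f=\sum_{n=0}^3\cos R_n,\qquad \mathcal V=16-f^2.$$

Then $|R|^2=2|X|^2$, $z=\frac12\sum R_n\zeta^n$ and $w=\frac12\sum R_n\zeta^{3n}$. Complex conjugation and the map $(z,w)\mapsto(\zeta z,\zeta^3w)$ permute the $R_n$ up to signs, so they preserve $\mathcal V$.

Let $a\mapsto a^*$ be the automorphism $\zeta\mapsto\zeta^3$ of $\mathbb Z[\zeta]$. The periods of $\mathcal V$ include its zeros, which form the body centered lattice

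$$\left\{\left(\frac{\pi a}{1-\zeta},\frac{\pi a^*}{1-\zeta^3}\right):a\in\mathbb Z[\zeta]\right\}.$$

Since $\alpha$ is a unit with $\alpha^*=-1/\alpha$, we may replace $a$ by $\alpha^pa$. After rotating each plane by a multiple of $\pi/8$, which preserves the set of mirror lines, the lattice becomes

$$\{(\ell a,sa^*)\},\qquad s=\frac{\pi\,\alpha^{-p}}{2\cos(\pi/8)}.$$

The phases amount to a shift of the origin and a choice of $\gamma\in\mathbb C$ such that

$$v(\ell a+z)=\mathcal V(z,sy_a),\qquad y_a=\gamma-a^*.$$

Let $W$ be the octagon $\{y:\nu_j\cdot y\le\alpha/2\text{ for all }j\}$, where $\nu_j=\zeta^j$. Its edges have length one. Its corners $c_j$ lie between $\nu_j$ and $\nu_{j+1}$, at radius $\rho=1/(2\sin\frac\pi8)\approx1.307$. We write $d(y)$ for the distance from $y$ to the boundary $\partial W$, and $d_a=d(y_a)$. The phases are regular if no $d_a$ vanishes. For $\gamma=0$ this holds because $\alpha/2\notin\mathbb Z+\mathbb Z/\sqrt2$.

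We use two standard facts [4]. The points $\ell a$ with $y_a\in W$ are the vertices of an OT. The points $\ell a$ with $y_a$ in a bounded Jordan measurable set have a density proportional to the area of that set.

*Location of the wells.* On the cube $|R_n|\le\pi$ the function $f$ decreases along rays from the origin. Also $1-\cos\sqrt t$ is concave, hence subadditive, on $[0,\pi^2]$. Therefore $f\le3+\cos\min(|R|,\pi)$ on this cube, and the same bound holds for $-f$ about the body centers. If $D$ is the distance from $X$ to the lattice, we have

$$f\ge4-|X|^2,\qquad |f|\le3+\cos\min(\sqrt2D,\pi).\tag{5}$$

In particular $\mathcal V>3/2$ whenever $D\ge0.45$.

Call $a$ a *site* if $|sy_a|<1/2$, and let $\Omega_a$ be the disc of radius $1/2$ about $\ell a$. These discs are disjoint, because the lattice points are at least $\sqrt2\pi$ apart in four dimensions. Outside the discs $v>3/2$. For $p\ge2$ we have $1/(2s)>1.71$, and a disc has diameter less than $0.042\,\ell$.

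*Convexity.* For $|z|,|w|\le1/2$ we have $|R|\le1$, so $\cos R_n>1/2$ and $f\ge7/2$. By the Cauchy-Schwarz inequality, the second derivative of $\mathcal V$ in a direction $\xi$ of $R$-space is

$$2f\sum\xi_n^2\cos R_n-2\Big(\sum\xi_n\sin R_n\Big)^2\ge2\Big(f-\sum\frac{\sin^2R_n}{\cos R_n}\Big)\sum\xi_n^2\cos R_n\ge\frac32|\xi|^2.$$

Thus $\mathcal V-\frac32|X|^2$ is convex on this region. Each disc contains a unique minimum of $v$, of energy $\epsilon(y_a)$, where

$$\epsilon(y)=\min_{|z|\le1/2}\mathcal V(z,sy).$$

Minimizing over one variable preserves convexity, so

$$\chi(y)=\epsilon(y)-m|y|^2\ \text{ is convex and has the symmetries of }W,\qquad m=\tfrac32s^2.\tag{6}$$

The energies of Sec. II are $\epsilon_c=\epsilon(c_j)$ and $\epsilon_e=\epsilon(\alpha\nu_j/2)$, the values at a corner and at the middle of an edge. By (5), $\epsilon_c\le8\rho^2s^2=4\pi^2\alpha^{-2p}$, and so $\epsilon_c+4J<1.17$. Note also that $J<m/720$.

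At $z=0$ we have $\sum R_n\zeta^n=0$. Hence $|\nabla_zf|\le\sum|R_n|^3/6\le|w|^3/3$ and $|\nabla_z\mathcal V|\le\frac83|w|^3$. By the convexity just proved, the minimum lies at $|z|\le\frac89|w|^3$. With $|w|\le\rho s$ this is the displacement bound of Result 1.

*Short distances.* Put $\sigma=1/\sqrt2$. Two kinds of bonds between sites will matter.

- *Twins* differ by $\zeta^j/\alpha$. They are $0.414\,\ell$ apart, and their $y$ coordinates differ by one of the vectors $\alpha\nu_j$.
- *Diagonal* neighbors differ by $\zeta^j(1-\zeta)$. They are $0.765\,\ell$ apart, and their $y$ coordinates differ by $(\pm(1+\sigma),\pm\sigma)$ or $(\pm\sigma,\pm(1+\sigma))$.

There are no other short bonds, in the following sense:

$$0<|a|<1\ \text{ and }\ |a^*|^2<9.2\quad\Longrightarrow\quad a\text{ is a twin or a diagonal vector}.\tag{7}$$

To see this, write $|a|^2=M+N\sqrt2$ and $|a^*|^2=M-N\sqrt2$, where $M$ is the sum of the squares of the four integer coordinates of $a$. Then $M\le5$, so $|a|^2$ is $2-\sqrt2$, $3-2\sqrt2$ or $5-3\sqrt2$. The last value gives $|a^*|^2>9.2$. The first gives a sum of two roots of unity at $135^\circ$, which is a diagonal. For the second, $\alpha a$ has $M=1$ and is a root of unity.

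By (2), atoms in the discs of two twins interact with energy at least $B$. Diagonal neighbors interact with energy exactly $J$, and sites at least $\ell$ apart do not interact. No two vertices of the OT are twins, since $W$ has width $\alpha$.

*A cutoff is not enough.* Suppose that harmonics are added to the potential, and that the wells near a corner of $W$ are nondegenerate. Their energy $\epsilon(y)$ is then real analytic there. A cutoff $\epsilon_0$ without a positive density of defects would require $\epsilon\le\epsilon_0$ inside $W$ and $\epsilon\ge\epsilon_0$ outside, with $\epsilon$ not constant.

Let $u$ be the signed distance to the line of one edge through the corner. Write $\epsilon-\epsilon_0=u^NG$, with $G$ analytic and not identically zero on that line. The sign changes across the edge, so $N$ is odd. The sign then also changes across the prolongation of the edge, where both sides lie outside $W$. This is a contradiction, so every cutoff leaves a positive density of defects.

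## IV. Structures and effective lattice gas model

An occupation $n_a\in\{0,1\}$ of the sites is *allowed* if no two twins are both occupied. Write $\mu=\epsilon_c+\kappa J$ with $2\le\kappa\le4$. We consider the energy $E=E_0+JF$, where

$$E_0=\sum_a(\epsilon(y_a)-\epsilon_c)\,n_a,\qquad F=\sum_{\text{diagonal pairs}}n_an_b-\kappa\sum_an_a.$$

Let $n^0$ be the occupation of the OT. A *defect* is a site where $n\ne n^0$, so it is either a vacancy or an extra atom. To *repair* a set of defects is to restore $n^0$ on it. This section uses only (6) and $J\le m/720$, and proves the following statement.

**Repair property.** *Every allowed $n\ne n^0$ has a finite nonempty set $S$ of defects whose repair gives an allowed occupation and lowers $E$ by at least $\frac m2\sum_{a\in S}d_a$.*

If there are finitely many defects, iteration gives

$$E(n)-E(n^0)\ge\frac m2\sum_{\text{defects}}d_a.\tag{8}$$

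*Three regions.* We classify $y$ by the number of inequalities $\nu_j\cdot y\le\alpha/2$ that it violates. We use repeatedly that a convex function with a mirror symmetry does not decrease as one moves perpendicularly away from the mirror.

(a) If none is violated, $y$ is a convex combination of the corners, so $\chi(y)\le\chi(c_j)$. Since $|y|+d(y)\le\rho$,

$$\epsilon_c-\epsilon(y)\ge m(\rho^2-|y|^2)\ge m\,d(y).$$

(b) If exactly one is violated, $y$ lies in a triangle standing on an edge. Up to symmetry, $y=(\alpha/2+\tau,x)$ with $\tau>0$ and $|x|\le1/2-\tau$. Its twin $y'=(-\alpha/2+\tau,x)$ lies in $W$, and we call it the *partner* of $y$. The partner is closer to the vertical mirror, so

$$\epsilon(y)-\epsilon(y')\ge2m\alpha\tau\ge m\,[d(y)+d(y')].$$

Distinct points have distinct partners. Indeed, the eight translated triangles have base angles $45^\circ$, and fit inside the eight central sectors of $W$, whose base angles are $67.5^\circ$. Moreover the partner is the only twin of $y$ in the interior of $W$, since $y-\alpha\nu_j\in\mathrm{int}\,W$ implies $\nu_j\cdot y>\alpha/2$.

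(c) If two or more are violated, two consecutive ones are. Then $y$ lies in a cone at a corner $c$, with $y-c$ at an angle of at most $3\pi/8$ from $c$. The projection of $y$ on the mirror through $c$ lies beyond $c$, so $\chi(y)\ge\chi(c)$. Using $2\rho\cos(3\pi/8)=1$, we get

$$\epsilon(y)-\epsilon_c\ge2m\,c\cdot(y-c)\ge m|y-c|\ge m\,d(y).$$

The same mirror argument shows that $\epsilon(y)\ge\epsilon_e$ whenever $|\nu_j\cdot y|\ge\alpha/2$. Hence one member of every twin pair has $\epsilon\ge\epsilon_e$.

*Closed sets.* The partner of an extra atom in a triangle is a vacancy, and the occupied twins of a vacancy are extra atoms. Call a finite set $S$ of defects *closed* if it contains the partner of each of its extra atoms in a triangle, and the occupied twins of each of its vacancies.

Repairing a closed set gives an allowed occupation. It lowers $E_0$ by at least $m\sum_Sd_a$: apply (b) to each extra atom in a triangle together with its partner, (a) to the other vacancies, and (c) to the other extra atoms.

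Every defect belongs to a closed set with at most one vacancy and eight extra atoms. An extra atom in a cone is closed by itself. In the other cases we take the relevant vacancy with its occupied twins, which is closed by the last remark in (b). This proves the repair property for $J=0$. For $J>0$ we must also control $F$.

*Rings and pairs.* Call $a$ a *corner site* if $y_a$ is at distance less than $0.3$ from a corner. Call it an *edge site* if it is not a corner site and $d_a<0.1$. All other sites are *rigid*, and have $d_a\ge0.1$. The sixteen bonds from the point $(\alpha/2+\tau,x)$ lead to

$$\begin{aligned}
\text{twins:}\quad&(-\tfrac\alpha2+\tau,\,x),\quad(-\tfrac12+\tau,\,x\pm(1+\sigma)),\quad(\tfrac\alpha2+\tau,\,x\pm\alpha),\\
\text{diagonals:}\quad&(-\tfrac12+\tau,\,x\pm\sigma),\quad(\tfrac12+\tau,\,x\pm(1+\sigma)),
\end{aligned}\tag{9}$$

and to seven points whose first coordinate is at least $\alpha/2+\sigma+\tau$.

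Setting $\tau=0$ and $x=1/2$ shows that $c_j$ has the twins $c_{j\pm3}$ and the diagonal neighbors $c_{j\pm2}$. It has one more diagonal neighbor inside $W$, at distance $\sigma$ from $\partial W$. Its eleven other neighbors are outside $W$, at distance at least $\sigma$.

Corner sites therefore form *rings* $\{c_j+u\}$ of eight sites, with $|u|<0.3$. Since $\sigma>0.6$, all their other neighbors are rigid, and each ring site has exactly one rigid diagonal neighbor in the OT. Within a ring the twin bonds form a cycle of length eight, and the diagonals join second neighbors of that cycle. The site $c_j+u$ belongs to the OT when $u\cdot\nu_j$ and $u\cdot\nu_{j+1}$ are both negative. By regularity this happens for exactly three consecutive $j$, and these three sites share one diagonal bond.

For an edge site we have, up to symmetry, $|\tau|<0.1$ and $|x|<0.22$. The first twin in (9) is again an edge site. Together they form a *pair*, of which exactly one member is in the OT. The two diagonal neighbors $(-\frac12+\tau,x\pm\sigma)$ are inside $W$, and all remaining neighbors are outside, in each case with $d>0.1$. None of them is a corner site, by the preceding paragraph, so they are rigid.

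Thus no bond joins two different rings or pairs.

*Choice of the repair.* Suppose first that some defect is rigid, and repair the small closed set containing it. Filling one vacancy raises $F$ by at most $8-\kappa$, and each removal raises it by at most $\kappa$. So $JF$ rises by at most $36J\le m/20$. This is at most half the guaranteed gain in $E_0$, because the rigid defect has $d_a\ge0.1$.

Suppose now that no defect is rigid. Let $S$ be the set of defects in one ring or pair that contains a defect. It is closed, since all bonds leaving the ring or pair end on rigid sites. It remains to check that its repair does not raise $F$.

A pair holding $N\le1$ atoms contributes $(2-\kappa)N$ to $F$, which is minimal at $N=1$. A ring holding $N\le4$ atoms contributes $(1-\kappa)N$ plus the number of its internal diagonal bonds. There is at least one such bond when $N=3$, and there are four when $N=4$. The contribution of a ring is therefore at least

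$$2-2\kappa\quad(N\le2),\qquad4-3\kappa\quad(N=3),\qquad8-4\kappa\quad(N=4).\tag{10}$$

The OT attains $4-3\kappa$, which is the smallest of the three for $2\le\kappa\le4$. This completes the proof of the repair property.

## V. Classical and quantum ground states

*Proof of Result 1.* Assume (3). The energy of a configuration is lowered by each of the following removals:

- an atom with $v>\mu$;
- one of two atoms in the same disc, since $A>\mu$;
- the member of an occupied twin pair that has $\epsilon\ge\epsilon_e$, since $B>\mu-\epsilon_e$.

When no such removal is possible, the atoms define an allowed occupation $n$. Their energy is at least $E(n)$, because $v\ge\epsilon$ and $U\ge0$. By (7), equality holds for the OT with its atoms at the bottoms of the wells. Applying the removals to a finite modification of the OT and using (8), we see that the OT is a ground state.

Now take any ground state. It admits no removal, so it defines an allowed $n$, and its occupied sites have $\epsilon\le\mu$. By (c), an occupied site in a cone is within $4J/m<0.01$ of a corner. Hence every occupied site has $|y|\le1+\sigma$, the radius of the tips of the triangles. Since $(\rho+1+\sigma)^2<9.2$, statement (7) applies between any vertex of the OT and any occupied site.

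If $n\ne n^0$, perform the repair of Sec. IV, placing the new atoms at the bottoms of their wells. By (7), the new atoms cost exactly what they cost in $E$. The removed atoms release at least what they release in $E$. The true energy decreases, which is impossible, so $n=n^0$. The interaction energy is now independent of the positions within the discs, so every atom sits at the bottom of its well.

Finally, there are rings with arbitrarily small $u$. In such a ring, removing an atom that has two diagonal neighbors changes the energy by nearly $\mu-\epsilon_c-2J$. Replacing the three atoms by four on alternate sites of the cycle changes it by nearly $\epsilon_c+4J-\mu$. One of these changes is negative when (3) fails. ∎

The condition on $B$ cannot be weakened for $J=0$. If $U\le B'<\epsilon_c-\epsilon_e$ on the twin range, adding an atom whose $y$ lies just outside the middle of an edge lowers the energy. In the quadratic approximation $\epsilon_c-\epsilon_e\approx2s^2$. For $p=2$ this is about 1% of the depth of the potential, so a weak repulsion between twins suffices.

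*Proof of Result 2.* Let $e(y)$ be the lowest Dirichlet eigenvalue of $-h^2\Delta+\mathcal V(\cdot,sy)$ on the disc $|z|<1/2$. Let $e_c$ and $e_e$ be its values at a corner and at the middle of an edge. By the variational principle $e(y)\to\epsilon(y)$ as $h\to0$.

The function $e$ satisfies (6) with the same $m$. Symmetry is clear, and convexity follows from an argument of Brascamp and Lieb [12]. The potential $\mathcal V(z,sy)-m|y|^2$ is jointly convex. Let $K_y$ be the corresponding Dirichlet operator. The Trotter formula expresses $\langle1,e^{-tK_y}1\rangle$ as a limit of integrals of functions that are jointly log-concave in $y$ and the integration variables. Marginals of log-concave functions are log-concave [13]. Hence

$$e(y)-m|y|^2=-\lim_{t\to\infty}t^{-1}\log\langle1,e^{-tK_y}1\rangle$$

is convex. All of Sec. IV therefore holds with $e$ in place of $\epsilon$, and $E$ now denotes this lattice energy.

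Next we bound the effect of tunnelling. Let $e^N$ be the lowest Neumann eigenvalue on the same disc, with normalized eigenfunction $\psi$, and suppose that $e^N\le1.3$. Testing the eigenvalue equation against $e^{2g/h}\psi$ gives Agmon's identity [14],

$$\int h^2|\nabla(e^{g/h}\psi)|^2+(\mathcal V-e^N-|\nabla g|^2)\,e^{2g/h}\psi^2=0.$$

Take $g=0.3\max(|z|-0.45,0)$. The coefficient of $e^{2g/h}\psi^2$ is at least $0.11$ for $|z|>0.45$, by (5), and at least $-1.3$ elsewhere. So the weight of $\psi^2$ on $|z|>0.475$ is at most $12e^{-0.015/h}$.

Let $\varphi$ be a fixed cutoff equal to one for $|z|\le0.475$ and vanishing at $|z|=1/2$. Using $\varphi\psi$ as a Dirichlet trial function gives

$$e\le e^N+h^2\|\psi\nabla\varphi\|^2/\|\varphi\psi\|^2\le e^N+\eta,\qquad\eta=Ce^{-c/h},$$

uniformly in $y$. Splitting the one-particle quadratic form between the discs and their complement, we obtain

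$$-h^2\Delta+v\ge\tilde v,\qquad\tilde v=\begin{cases}\min\{e(y_a)-\eta,\,1.3\}&\text{on }\Omega_a,\\1.3&\text{outside the discs.}\end{cases}\tag{11}$$

For either statistics, $\langle H\rangle$ is thus at least the expected classical energy of the atomic positions in the potential $\tilde v$.

Given the positions, remove first the atoms with $\tilde v=1.3$, then atoms sharing a disc, then one member of each occupied twin pair as before. For small $h$ we have $\mu<1.2$, and $A-\mu-\eta$ and $B+e_e-\mu-\eta$ are bounded below by a positive constant. Each removal therefore gains at least some fixed $b>0$. After $N_r$ removals we are left with an allowed occupation $n$ of $O(L^2)$ sites, and the original energy is at least

$$bN_r+E(n)-C\eta L^2.$$

For an upper bound on the ground state energy, put one atom in the Dirichlet ground state of each disc of the OT inside the box, and symmetrize or antisymmetrize. The supports are disjoint, so this trial state has exactly the lattice energy of that piece of the OT.

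Complete $n$ by $n^0$ at distances greater than $2\ell$ from the box, and apply (8). The boundary layer contributes $O(L)$, and we find

$$\Big\langle bN_r+\frac m2\sum_{\text{defects}}d_a\Big\rangle\le(\theta+C\eta)L^2+CL.\tag{12}$$

The number $\mathcal D$ is at most $N_r$ plus the number of defects plus $O(L)$. For fixed $t>0$, equidistribution shows that at most $(Ct+o(1))L^2$ sites near the box have $d_a<t$. The number of the remaining defects is at most $t^{-1}\sum d_a$. Taking $t=(\theta+\eta)^{1/2}$ in these bounds and using (12) proves (4). ∎

## VI. Denser tilings and other symmetries

For hard discs at $\mu=\epsilon_c$ the argument needs less. Only the strict signs in (a)–(c) are used, and these hold whenever $\epsilon$ is a strictly increasing function of a strictly convex symmetric function. The repair of closed sets and the first two parts of the proof of Result 1 then apply, provided that two conditions hold for atoms with $v\le\epsilon_c$:

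1. Atoms in the same well or in twin wells always overlap.
2. An atom in a well of the tiling overlaps no atom in any other well, apart from its twins.

**Result 3.** *For $p=1$, that is $\ell=1.58\lambda$, and regular phases, the OT is the unique classical ground state at $\mu=\epsilon_c$ of hard discs with a diameter between $0.53\ell$ and $0.6\ell$.*

This is the densest structure of Ref. [6]. To prove it, note that (5) gives $f(0,sy)>3.15$ on $W$. The set $\{|R_n|<\pi/2,\ f\ge3.15\}$ is convex, and $f$ is strictly concave on it. We define the wells as its slices. The maximum $g(y)$ of $f$ on a slice is strictly concave and symmetric, and $\epsilon=16-g^2$.

By (5), an atom with $v\le\epsilon_c$ has $D<1.005$. If two wells are separated by $\Delta w$ in perpendicular space, the displacements of their atoms therefore add up to at most $(4.041-|\Delta w|^2)^{1/2}$. For twins $|\Delta w|=1.700$, and the atoms are closer than $0.53\ell$. For diagonal neighbors $|\Delta w|=1.301$, and they are farther apart than $0.6\ell$. The latter also holds for sites at least $\ell$ apart. By (c), occupied sites lie in $W$ or in the triangles, so (7) gives condition 2. ∎

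Now let $\zeta=e^{2\pi i/q}$ with $q=8,10$ or $12$, and let $\zeta^*=\zeta^3,\zeta^3$ or $\zeta^5$ respectively. Let $\mathcal V\ge0$ be twice continuously differentiable and periodic under a lattice $\{(\delta a,ta^*):a\in\mathbb Z[\zeta]\}$ with $\delta,t>0$. Assume that it vanishes only on this lattice, with positive definite Hessian. Assume also that it is invariant under conjugation and under $(z,w)\mapsto(\zeta z,\zeta^*w)$. Multiplying $a$ by a real unit shows that $\delta$ may be taken from an increasing geometric sequence, along which $t\to0$.

Put $v(z)=\mathcal V(z,t\gamma)$ and $W=\{y:\zeta^j\cdot y\le1/2\text{ for all }j\}$. Up to multiplication by a unit, $W$ is the window of the OT for $q=8$, of the Tübingen triangle tiling for $q=10$, and of the shield tiling for $q=12$ [4,15].

**Result 4.** *For all sufficiently large $\delta$ in this sequence and regular $\gamma$, hard discs of diameter $1.1\,\delta$ at $\mu=\epsilon_c$ have a unique classical ground state. It occupies exactly the wells with $\gamma-a^*\in W$.*

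For large $\delta$, atoms with $v\le\epsilon_c$ lie in a fixed neighborhood of the lattice on which $\mathcal V$ is strictly convex, and this neighborhood is small compared with $\delta$. Twins now differ by $\zeta^j$, so condition 1 holds. The triangles of (b) have base angles $2\pi/q<\pi/2-\pi/q$, so partners are again distinct.

A point of $W$ and an occupied site are at perpendicular distance at most $\frac12(\sec\frac\pi q+\sec\frac{2\pi}q)<1.25$. If their difference $a\ne0$ has $|a|\le1.12$, the positive integer $|a|^2|a^*|^2$ is less than 2, and so equals 1. Then $|a|^2$ is a unit of the real quadratic subfield lying between $0.64$ and $1.26$. The fundamental units all exceed $1.6$, so $|a|=|a^*|=1$. By Kronecker's theorem $a$ is a root of unity, that is a twin vector. This gives condition 2. ∎

Result 4 covers the potential $\sum\sin^2R_n$ of the experiments [2,3]. For $q=10$ and $12$ it covers five or six standing waves,

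$$\mathcal V=\frac{q^2}4-\Big(\sum_{j<q/2}\cos R_j\Big)^2,\qquad R_j=\zeta^j\cdot z+(\zeta^*)^j\cdot w.$$

Here the $R_j$ obey a relation with five or three terms $\pm R_j$, so the cosines cannot all equal $-1$. The zeros are thus the points where all $R_j\in2\pi\mathbb Z$. They form a rank one module over $\mathbb Z[\zeta]$, which is free because the class number is one. Invariance under conjugation forces the two components of a generator to have arguments that are multiples of $\pi/q$. Rotating the planes by these angles gives the required form.

## VII. Summary and discussion

We have shown that four standing waves and a short-range repulsion give the octagonal tiling itself. The repulsion forbids twins, and symmetry and convexity make the boundary between competing wells a straight line, whatever the anharmonicity or the zero-point energy. The 2% of missing and of extra sites left by a cutoff disappear classically. For quantum particles the defect density is at most of order $\exp(-c'\sqrt{|V_0|/E_r})$. A repulsion $J$ across the short diagonal stabilizes the tiling over an interval of chemical potential of width exactly $2J$.

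Our bound on $J$ is small and has not been optimized, and the proof of exactness uses the finite range of $U$ and its flatness near the short diagonal. An additional repulsive tail bounded by $\theta(1+r)^{-3}$ raises the energy of the trial state by only $O(\theta L^2)$, so its ground states still obey a bound of the form (4). The case $p=1$ and the other symmetries have been treated only for classical hard discs. Our results concern the structure of low energy states, and leave open how quickly an experiment can reach them.
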